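\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[The Jumps of the Pigeonhole Principle]{The Jumps of the Pigeonhole Principle\\ Do Not Imply $\Sigma^0_2$--Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb N}}
\def\LL{{\mathcal L}}
\def\XX{{\mathcal X}}
\def\ZZ{{\mathcal Z}}
\def\In{\subseteq}
\def\RCA{\mathsf{RCA}_0}
\def\WKL{\mathsf{WKL}_0}
\def\RT{\mathsf{RT}^2_2}
\def\COH{\mathsf{COH}}
\def\BWT{\mathsf{BWT}}
\def\ASub{\mathsf{ASub}}
\def\Cod{{\rm Cod}}
\def\Sat{{\rm Sat}}
\def\tp{{\rm tp}}
\newcommand{\BS}[1]{\mathsf{B}\Sigma^0_{#1}}
\newcommand{\IS}[1]{\mathsf{I}\Sigma^0_{#1}}
\newcommand{\Sub}[1]{\Sigma^0_{#1}\text{-}\mathsf{Subset}}
\newcommand{\DSub}[1]{\Delta^0_{#1}\text{-}\mathsf{Subset}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
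\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
The principle $\Sub{n}$ states that every $\Sigma^0_n$--definable set of natural numbers
or its complement has an infinite subset. These principles form a strict hierarchy,
which is the arithmetical counterpart of the iterated jumps of the pigeonhole principle.
Le Hou\'erou, Levy Patey and Mimouni left open whether any of them implies
$\Sigma^0_2$--induction over $\RCA$. We prove that none of them does. In fact, the entire
hierarchy, together with Weak K\H{o}nig's Lemma and Ramsey's Theorem for pairs, is
$\forall\Pi^0_4$--conservative over $\RCA+\BS{2}$ and $\forall\Pi^0_3$--conservative over $\RCA$.
The first bound is optimal, since $\Sub{3}$ is not $\forall\Pi^0_5$--conservative over $\RCA+\BS{2}$.
For the proof we construct cuts that are determined by a branch of a finite tree,
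where the branch is known only in the limit. Cluster points turn this limit
information into finite codes, and this allows us to translate every arithmetical formula
into a statement about the standard system. As an application we obtain that the
Ginsburg--Sands Theorem for $T_1$--spaces is finitistically reducible.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the strength of a theorem in reverse mathematics is to ask how much
induction it implies over the base theory $\RCA$ (see \cite{Sim09}).
This paper addresses that question for the following theorem and its jumps.

\begin{theorem}[Infinite Pigeonhole Principle]
For every $A\In\IN$ there is an infinite set $H$ such that $H\In A$ or $H\cap A=\emptyset$.
\end{theorem}

If $A$ is available as a set, then $\RCA$ proves this statement. It gains strength
when the information on $A$ is weakened. Brattka, Gherardi and Marcone \cite{BGM12}
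turned such a weakening into an operation on problems, the {\em jump}, which replaces the input by
a sequence that converges to it. By the Limit Lemma, the $n$--th jump of the pigeonhole principle
corresponds to its version for $\Delta^0_{n+1}$--sets. In second-order arithmetic this version is
the scheme $\DSub{n+1}$. These schemes are interleaved with the schemes $\Sub{n}$
(see Definition~\ref{def:subset}), and we denote the union of all of them by $\ASub$.

The first non-trivial level $\DSub{2}$ is the stable part of Ramsey's Theorem for pairs $\RT$,
and it implies the bounding principle $\BS{2}$ (see \cite{CJS01,CLY10}).
Chong, Slaman and Yang \cite{CSY17} proved that $\RT$ does not imply the induction principle $\IS{2}$.
Patey and Yokoyama \cite{PY18} showed that $\WKL+\RT$ is $\forall\Pi^0_3$--conservative over $\RCA$,
and Le Hou\'erou, Patey and Yokoyama \cite{LPY24} obtained $\forall\Pi^0_4$--conservativity of $\RT$ over $\RCA+\BS{2}$.

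Less is known about the higher levels. The principle $\Sub{2}$ arises in the analysis of the
Ginsburg--Sands Theorem in topology \cite{BDD24}.
Le Hou\'erou, Levy Patey and Mimouni \cite{LLM24} proved that the hierarchy is strict
and that $\RCA+\IS{n}+\Sub{n}$ is $\Pi^1_1$--conservative over $\RCA+\IS{n}$ for $n\geq2$.
This upper bound grows with $n$. They state as an open problem whether
$\RCA+\Sub{n}$ proves $\IS{2}$ for any $n\geq2$.
We solve this problem, with an upper bound that is independent of $n$. The main results are the following.

\begin{enumerate}
\item The theory $\WKL+\RT+\ASub$ does not prove $\IS{2}$ (Corollary~\ref{cor:induction}).
\item This theory is $\forall\Pi^0_4$--conservative over $\RCA+\BS{2}$ and
      $\forall\Pi^0_3$--conservative over $\RCA$ (Theorem~\ref{thm:conservation}).
      Hence its provably total computable functions are primitive recursive.
\item There is a $\forall\Pi^0_5$--sentence that is provable in $\RCA+\Sub{3}$, but not in $\WKL+\RT$
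      (Theorem~\ref{thm:separation}). Thus the first bound in (2) is optimal, and
      the arithmetical consequences of the hierarchy go beyond those of $\RT$.
\end{enumerate}

Our argument has a parallel in \cite{BGM12}, namely the correspondence between cluster points and
information in the limit: the cluster points of a sequence form a closed set
whose complement is enumerated in the limit, and so the Bolzano-Weierstra\ss{} Theorem is the jump of a choice principle.
For a bounded sequence of natural numbers, $\BS{2}$ says that this closed set is non-empty,
and $\IS{2}$ would provide its least element. We build models with a sequence whose cluster points
are exactly the nonstandard numbers up to some bound. This sequence describes a cofinal branch of a
tree in the limit. Cluster points of approximations then yield finite codes for
types over the branch. It turns out that this single jump controls all further ones:
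the truth of any arithmetical formula is a property of such a type that can be
evaluated in the standard system (Theorem~\ref{thm:translation}).

Section~2 collects the facts that we quote. In Sections~3 and~4 we study finite trees
and the cuts that they determine. Section~5 contains the translation of arithmetical formulas.
The conservation theorem is proved in Section~6 and its optimality in Section~7.
In the Conclusions we compare results and methods with earlier work.

\section{Pigeonhole Principles and Cuts}

Arithmetical formulas may contain number and set parameters, and ``infinite'' means ``unbounded''.
A {\em $\forall\Pi^0_n$--sentence} has the form $(\forall Z)\,\varphi(Z)$ with a $\Pi^0_n$--formula $\varphi$.
The following principles are taken from \cite{LLM24}.

\begin{definition}[Pigeonhole hierarchy]
\label{def:subset}
The scheme $\Sub{n}$ states for every $\Sigma^0_n$--formula $\varphi(x)$ that there is an infinite set $H$ with
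\[(\forall x\in H)\;\varphi(x)\quad\mbox{or}\quad(\forall x\in H)\;\neg\varphi(x).\]
The scheme $\DSub{n}$ states the same under the hypothesis that $\varphi$ is equivalent to a given
$\Pi^0_n$--formula. By $\ASub$ we denote the union of the schemes $\Sub{n}$.
\end{definition}

A {\em cluster point} of a sequence of natural numbers is a value that the sequence takes infinitely often.

\begin{fact}[Bounding]
\label{fact:bounding}
Over $\RCA$ the following hold:
\begin{enumerate}
\item $\BS{2}$ is equivalent to the statement that every bounded sequence has a cluster point,
\item $\RT$ implies $\BS{2}$,
\item $\DSub{2}$ implies $\BS{2}$.
\end{enumerate}
\end{fact}

Statements (1) and (2) are due to Hirst \cite{Hir87}, and (3) is due to Chong, Lempp and Yang \cite{CLY10}.

Let $N$ be a nonstandard model of $\mathsf{I}\Sigma_1$ and let $\omega$ be the set of its standard elements.
We identify $N$--finite sets and functions with their codes. The {\em standard system} of $N$ is
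\[\XX:=\{e\cap\omega:e\mbox{ is $N$--finite}\}.\]
We will use {\em overspill}: a $\Sigma^0_1$--formula that holds for all standard numbers
holds for some nonstandard number.
For a proper cut $M\In N$ we let $\Cod(M):=\{e\cap M:e\mbox{ is $N$--finite}\}$.
The cut is {\em semiregular} if $e\cap M$ is bounded in $M$ for every $N$--finite set $e$ with $|e|\in M$.

\begin{fact}[Semiregular cuts]
\label{fact:semiregular}
If $M$ is a semiregular cut of $N$, then $(M,\Cod(M))$ is a model of $\WKL$.
\end{fact}

This goes back to Kirby and Paris \cite{KP77}, see also Section~IX.3 in \cite{Sim09}.
We need ground models with a large standard system.

\begin{definition}[Rich models]
We call $N$ {\em rich} if $\XX$ contains every subset of $\omega$ that is definable with parameters
in the structure $(N,\omega)$, which has a predicate for the standard numbers.
\end{definition}

\begin{lemma}
\label{lem:rich}
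Every consistent extension of $\RCA$ has a countable model $(N,\ZZ)$ such that $N$ is nonstandard and rich.
\end{lemma}
\begin{proof}
In an $\aleph_1$--saturated model $(N^*,\ZZ^*)$ of the theory every subset of $\omega$ is coded.
Hence $N^*$ is nonstandard and rich. Both properties are expressed by first-order sentences about
$(N^*,\ZZ^*,\omega)$. They are inherited by any countable elementary substructure, and
in such a substructure the additional predicate is still interpreted by $\omega$.
\end{proof}

\section{Wide Trees}

The trees in this section are a variant of the $\omega^K$--large sets of Ketonen and Solovay \cite{KS81}.
We write $\exp_0(x):=x$ and $\exp_{m+1}(x):=2^{\exp_m(x)}$.

By a {\em tree} we mean a finite rooted tree $T$ whose nodes are numbers and which has two further properties.
Firstly, all leaves lie on the same level $K$, the {\em depth} of $T$, where the root has level $0$.
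Secondly, for each node $\nu$ the {\em cone} $T_\nu$, which consists of $\nu$ and its descendants, satisfies
\[T_\nu=T\cap[\nu,\max T_\nu].\]
In particular, if $\lambda<\mu$ are siblings, then $\max T_\lambda<\mu$.
Nodes that are not leaves are called {\em inner}.
The {\em meet} of two leaves is their last common ancestor.

\begin{definition}[Wide trees]
A tree of depth $K$ with root $\rho$ is {\em $m$--wide} if
\begin{enumerate}
\item $\rho\geq\max\{12,K\}$,
\item every inner node $\nu$ has exactly $\exp_m(\nu)$ children,
\item $\exp_{m+1}(x)<y$ for all nodes $x<y$.
\end{enumerate}
\end{definition}

Our only combinatorial tool is the next lemma. Its proof is related to the grouping arguments
in \cite{PY18,KY20}. For our purposes it is essential that no level of the tree is lost.

\begin{lemma}[Homogeneous levels]
\label{lem:levels}
The following is provable in $\mathsf{I}\Sigma_1$.
Let $T$ be an $(m+2)$--wide tree of depth $K$ with root $\rho$, and let $c$ be a coloring
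of the pairs $x<z$ of leaves with $k\leq\rho$ colors. Then there are an $m$--wide subtree $T'$
with the same root and depth and a function $\chi:K\to k$ such that $c(x,z)=\chi(j)$
for all leaves $x<z$ of $T'$ whose meet has level $j$.
\end{lemma}
\begin{proof}
We prune the tree in three passes. Each pass proceeds from level $K-1$ to the root
and deletes some children of each inner node, together with their cones.
In each pass we establish a property of nodes that is trivial for leaves.

In the first pass we establish the following property of $\nu$.
\begin{enumerate}
\item[(a)] For every leaf $x<\nu$, the color $c(x,z)$ is the same for all remaining leaves $z\in T_\nu$.
\end{enumerate}
If the children of $\nu$ satisfy (a), then each of them determines a $k$--coloring of the leaves $x<\nu$.
There are at most $\nu^\nu$ such colorings, and we keep a largest class of children that determine the same one.
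We denote the color in (a) by $c(x,\nu)$.

For a node $\lambda$ of the resulting tree, let $Q(\lambda)$ be the set of larger siblings of
$\lambda$ and of its ancestors. All members of $Q(\lambda)$ exceed $\max T_\lambda$.
We have $Q(\rho)=\emptyset$, and if $\lambda$ has parent $\nu$, then
\[|Q(\lambda)|\leq K\exp_{m+2}(\nu)\leq\exp_{m+3}(\nu)<\lambda.\]
In the second pass we establish the following property of $\lambda$.
\begin{enumerate}
\item[(b)] For every $\mu\in Q(\lambda)$, the color $c(x,\mu)$ is the same for all remaining leaves $x\in T_\lambda$.
\end{enumerate}
Every child $\lambda'$ of $\lambda$ satisfies $Q(\lambda)\In Q(\lambda')$. So, if the children satisfy (b),
each of them determines one of at most $\lambda^\lambda$ colorings of $Q(\lambda)$, and again we keep a largest class.
After this pass, for any two remaining siblings $\lambda<\mu$, all pairs of remaining leaves
$x\in T_\lambda$ and $z\in T_\mu$ have one and the same color $c(\lambda,\mu)$.

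In the third pass we establish the following property of a node $\nu$ on level $i$.
\begin{enumerate}
\item[(c)] The remaining cone of $\nu$ is $m$--wide, and there is a $\chi_\nu:[i,K)\to k$ such that
any two of its leaves with meet on level $j$ have the color $\chi_\nu(j)$.
\end{enumerate}
Suppose that the children of $\nu$ satisfy (c). There are at most $k^K\leq\nu^\nu$ possible functions $\chi_\lambda$,
and we keep a largest class of children $\lambda$ with the same function.
Let $r:=\exp_m(\nu)\geq\nu\geq12$. Since
\[\nu^{\nu(r+3)}\leq2^{\nu^2(r+3)}\leq2^{2r^3}\leq2^{2^r}=\exp_{m+2}(\nu),\]
at least $\exp_{m+2}(\nu)/\nu^{3\nu}\geq\nu^{\nu r}$ children are left at this point.
By the usual bound in the finite Ramsey Theorem, there are $r$ of them on which $c(\lambda,\mu)$ is constant.
We keep these children and let $\chi_\nu(i)$ be the constant color.

Property (c) for the root is the claim. All three passes are primitive recursive constructions,
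and they are verified by induction on the levels.
\end{proof}

We also need to remove the branching from unwanted levels.

\begin{definition}[Selection of levels]
Let $T$ be a tree of depth $K$, let $J=\{j_0<\dots<j_{L-1}\}\In[0,K)$ and let $j_L:=K$.
The tree $T[J]$ is defined as follows. Its root is the least node of $T$ on level $j_0$.
If $\nu$ is a node of $T[J]$ that lies on level $j_i$ of $T$ with $i<L$, then for every child $\mu$ of $\nu$ in $T$
the least node of $T_\mu$ on level $j_{i+1}$ of $T$ is a child of $\nu$ in $T[J]$.
\end{definition}

If $T$ is $m$--wide, then $T[J]$ is an $m$--wide tree of depth $L$. Its leaves are leaves of $T$,
two of its leaves have the same meet in both trees, and its inner nodes lie on levels of $T$ that belong to $J$.

In order to preserve a $\Pi^0_3$--statement we use a form of the apartness condition from \cite{LPY24}.
Let $\theta(x,y,z)$ be a $\Delta^0_0$--formula with parameters. A tree $T$ is {\em $\theta$--apart} if
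\[(\forall x<\nu)(\exists y<\mu)(\forall z\leq\max T_\mu)\;\theta(x,y,z)\]
holds for every node $\nu$ and every child $\mu$ of $\nu$.

\begin{lemma}[Existence of wide trees]
\label{lem:existence}
Let $(N,\ZZ)$ be a model of $\RCA$ with nonstandard $N$, let $a\in N$ and suppose that the model satisfies
\begin{equation}
\label{eq:collection}
(\forall u)(\exists b)(\forall x<u)(\exists y<b)(\forall z)\;\theta(x,y,z).
\end{equation}
Then for some nonstandard $m$ there is an $m$--wide $\theta$--apart tree of depth $m$ whose root exceeds $a$.
\end{lemma}
\begin{proof}
Fix a standard $m$. We show by external induction on $K\in\omega$ that there are $m$--wide $\theta$--apart trees
of depth $K$ with arbitrarily large roots in $N$. For $K=0$ a single node suffices.
For the step, let $\nu\geq\max\{12,K+1\}$ be arbitrary and let $b$ satisfy (\ref{eq:collection}) for $u=\nu$.
Being an $m$--wide $\theta$--apart tree of depth $K$ is a $\Delta^0_1$--property.
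Hence the induction hypothesis and $\Sigma^0_1$--induction yield a sequence of $\exp_m(\nu)$ such trees with the following property:
the first root exceeds $b$ and $\exp_{m+1}(\nu)$, and each further root exceeds $\exp_{m+1}(x)$ for all
nodes $x$ of the preceding tree. We attach these trees to the new root $\nu$.
The result is $m$--wide of depth $K+1$, and it is $\theta$--apart by the choice of $b$.

In particular, the $\Sigma^0_1$--statement that there is an $m$--wide $\theta$--apart tree of depth $m$ with root above $a$
holds for all standard $m$. The claim follows by overspill.
\end{proof}

\section{Refinement Sequences}

In this section and the next one, $N$ is a countable nonstandard model of $\mathsf{I}\Sigma_1$.
A tree in $N$ is {\em admissible} if its depth is nonstandard and it is $m$--wide for a nonstandard $m$.

\begin{definition}[Refinement sequences]
We consider three kinds of steps that lead from an admissible tree $T$ of depth $K$ to another admissible tree:
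\begin{enumerate}
\item {\em pruning}: pass to an admissible subtree with the same root and depth,
\item {\em descending}: pass to $T_\mu$, where $\mu$ is a child of the root, but not the least one,
\item {\em selecting}: pass to $T[J]$, where $J\In[0,K)$ is $N$--finite and $J\cap\omega$ is infinite.
\end{enumerate}
A {\em refinement sequence} is an external sequence $(T(i))_{i\in\omega}$ of admissible trees such that
each tree arises from its predecessor by one step and infinitely many steps are descending.
If $\rho_i$ denotes the root of $T(i)$, then the {\em cut} of the sequence is
\[M:=\{a\in N:(\exists i\in\omega)\;a<\rho_i\}.\]
\end{definition}

In each step the new nodes are old nodes, the new leaves are old leaves, and the ancestor relation and the meets
of leaves are preserved. Moreover, nodes on standard levels of the new tree lie on standard levels of the old one.
For selecting steps this holds because $J\cap\omega$ is infinite.

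\begin{lemma}[Branch of the cut]
\label{lem:branch}
Let $T$ be a member of a refinement sequence with cut $M$.
\begin{enumerate}
\item There is a unique branch $(\nu_j)_{j\in\omega}$ of $T$, with $\nu_j$ on level $j$, that is cofinal in $M$.
      For every $j$ we have $M\In[0,\max T_{\nu_j}]$. Hence all nodes $y\in M$ with $y\geq\nu_j$ lie in $T_{\nu_j}$.
\item The leaves of $T$ that belong to $M$ are cofinal in $M$.
\item For every leaf $x\in M$ of $T$ there is a largest $j\in\omega$ with $x\in T_{\nu_j}$, and $x<\nu_{j+1}$.
      The node $\nu_j$ is the same for all members of the sequence that have $x$ as a leaf.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=T(i)$.

(1) The roots $\rho_k$ with $k\geq i$ lie on standard levels of $T$. Each $\rho_{k+1}$ lies in the cone of $\rho_k$,
and $\rho_{k+1}>\rho_k$ holds infinitely often. The ancestors of these roots form a branch that is cofinal in $M$.
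Almost all roots lie in $T_{\nu_j}$, which gives the bound on $M$.
The branch is unique, since cones of different nodes on one level span disjoint intervals.

(2) If the step from $T(k)$ to $T(k+1)$ is descending and $k\geq i$, then the cone of the least child of $\rho_k$
contains a leaf of $T(k)$. This is a leaf of $T$ between $\rho_k$ and $\rho_{k+1}$.

(3) We have $x<\nu_l$ for some $l$, so the largest $j$ exists. By (1), $x\notin T_{\nu_{j+1}}$ implies $x<\nu_{j+1}$.
If $k\geq i$ is such that $\rho_k>x$, then $\rho_k\in T_{\nu_{j+1}}$, and so $\nu_j$ is the meet of $x$ with any leaf of $T(k)$.
Since meets are preserved, $\nu_j$ does not depend on $i$.
\end{proof}

We call the node $\nu_j$ in (3) the {\em exit node} of $x$ and $j$ the {\em exit level} of $x$ in $T$.
By the lemma, the leaves in $M$ form a sequence that converges to the branch, in the sense that for each $j$
all sufficiently large ones lie in $T_{\nu_j}$.

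For an $N$--finite set $e$ we now consider two operations on an admissible tree $T$ with root $\rho$.
\begin{enumerate}
\item[(S$_e$)] Descend to a child $\mu$ of $\rho$. If $|e|<\rho$, then choose $\mu$ such that $e\cap[\mu,\max T_\mu]=\emptyset$.
\item[(R$_e$)] Color a pair $x<z$ of leaves by $1$ if $\langle x,z\rangle\in e$ and by $0$ otherwise.
      Prune $T$ according to Lemma~\ref{lem:levels}. Then select the levels in $\chi^{-1}\{i\}$, where $i<2$ is
      such that this set has infinitely many standard elements.
\end{enumerate}
The choice in (S$_e$) is possible, since $\rho$ has more than $\rho+1$ children and the respective intervals are disjoint.
A refinement sequence is {\em complete} if for every $e$ both operations occur in it infinitely often.
Since $N$ is countable, every admissible tree starts a complete sequence. We are free to insert
finitely many further steps after each operation.

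\begin{proposition}[Complete sequences]
\label{prop:complete}
Let $M$ be the cut of a complete refinement sequence. Then $(M,\Cod(M))$ is a model of $\WKL+\RT+\BS{2}$.
It contains a bounded sequence $\ell:M\to M$ such that
\[\{j\in M:(\exists x\in M)(\forall y\in M)(y\geq x\to\ell(y)\geq j)\}=\omega.\]
In particular, $\IS{2}$ fails in this model.
\end{proposition}
\begin{proof}
Let $|e|\in M$. Then (S$_e$) is applied at some stage with $|e|<\rho$, and for the chosen $\mu\in M$ we obtain
$e\cap M\In[0,\mu)$ by Lemma~\ref{lem:branch}(1). Hence $M$ is semiregular and Fact~\ref{fact:semiregular} yields $\WKL$.

Every $2$--coloring of pairs in the model is coded by some $e$. The leaves of a tree produced by (R$_e$) are homogeneous
for it, since all their meets lie on the selected levels. By Lemma~\ref{lem:branch}(2) they yield an infinite set in $\Cod(M)$.
This proves $\RT$, and $\BS{2}$ follows by Fact~\ref{fact:bounding}.

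Let $T=T(0)$ have depth $K$. Then $K\leq\rho_0$, so $K\in M$ and $M$ is nonstandard.
Let $\ell(y)$ be the level of $y$ if $y\in T$, and let $\ell(y):=K$ otherwise.
By Lemma~\ref{lem:branch}(1), for standard $j$ we have $\ell(y)\geq j$ for all $y\geq\nu_j$ in $M$,
whereas $\ell$ takes standard values on the cofinal set $\{\nu_j:j\in\omega\}$.
This proves the equation, which is a $\Sigma^0_2$--definition of a proper cut of $M$.
\end{proof}

\section{Types in the Limit}

In this section we analyze arbitrary arithmetical formulas in the models of Proposition~\ref{prop:complete}.
Let $\LL$ be the language with equality, with relation symbols for the order and for the graphs of addition and multiplication,
with a unary relation symbol $A$ and with constants $c_0,c_1,\dots$.
An $\LL$--formula is {\em short} if all its quantifiers have the form $(\exists v<c_j)$ or $(\forall v<c_j)$.
We identify formulas with their codes.

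Let $T$ be a tree of depth $K$ in $N$, let $z$ be a leaf and let $e$ be an $N$--finite set.
For $\bar a=(a_0,\dots,a_{n-1})$ we write $\Sat_{T,e}(\psi,\bar a,z)$ if $\psi$ is a short formula with free variables
among $v_0,\dots,v_{n-1}$ that is true of $\bar a$ under the following interpretation:
$A$ denotes $e$, and $c_j$ denotes the node on level $\min\{j,K\}$ on the path from the root to $z$.
This relation is primitive recursive, and for standard formulas it agrees with actual satisfaction in $N$.
It does not refer to any cut.

Now let $T$ be a member of a complete refinement sequence with cut $M$ and let $(\nu_j)_{j\in\omega}$ be its branch.
By $M_{T,e}$ we denote the $\LL$--structure on $M$ that interprets $A$ by $e\cap M$ and $c_j$ by $\nu_j$.

\begin{definition}[Types]
For $\bar a\in M^n$ let $\tp(\bar a)\In\omega$ be the set of standard short formulas with free variables
among $v_0,\dots,v_{n-1}$ that are true of $\bar a$ in $M_{T,e}$.
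\end{definition}

If all constants in a standard formula $\psi$ are among $c_0,\dots,c_j$, then
\begin{equation}
\label{eq:limit}
\psi\in\tp(\bar a)\iff\Sat_{T,e}(\psi,\bar a,z)\qquad\mbox{for every leaf $z\in T_{\nu_j}$.}
\end{equation}
So the leaves provide the types in the limit, and a cluster point provides a code for them.
The following lemma is an instance of the coding phenomenon found by Chong and Mourad \cite{CM90}.

\begin{lemma}[Cluster points code types]
\label{lem:coding}
For all $n\in\omega$ and $a\in M$ there is an $N$--finite set $D$ such that
$(\psi,\bar b)\in D\iff\psi\in\tp(\bar b)$ for all $\psi\in\omega$ and $\bar b\in[0,a)^n$.
\end{lemma}
\begin{proof}
Fix a nonstandard $d\in M$. For each leaf $z$ let
\[D_z:=\{(\psi,\bar b):\psi<d,\;\bar b\in[0,a)^n\mbox{ and }\Sat_{T,e}(\psi,\bar b,z)\}.\]
The map $z\mapsto D_z$ is $N$--finite, and the codes of its values have a common bound in $M$.
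By Lemma~\ref{lem:branch}(2) its restriction to $M$ is an infinite bounded sequence in $(M,\Cod(M))$.
This model satisfies $\BS{2}$, so the sequence has a cluster point $D$.
By Lemma~\ref{lem:branch}(1), for every $j\in\omega$ there is a leaf $z\in T_{\nu_j}$ with $D_z=D$.
Now the claim follows from (\ref{eq:limit}).
\end{proof}

\begin{lemma}[Realization of types]
\label{lem:realization}
Let $\bar a\in M^n$.
\begin{enumerate}
\item $\tp(\bar a)\in\XX$.
\item Let $R\in\XX$ be a set of short formulas with free variables among $v_0,\dots,v_n$ and let $j\in\omega$.
      If every finite subset of $R$ is contained in $\tp(\bar a,b)$ for some $b<\nu_j$, then $R\In\tp(\bar a,b)$ for some $b<\nu_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is immediate from Lemma~\ref{lem:coding}.
For (2) let $R=r\cap\omega$ with an $N$--finite set $r$. We apply Lemma~\ref{lem:coding} to $n+1$ and to
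some $a\in M$ above $\bar a$ and $\nu_j$. For every standard $i$ we obtain
\[(\exists b<\nu_j)(\forall\psi<i)(\psi\in r\to(\psi,\bar a,b)\in D).\]
By overspill this holds for a nonstandard $i$, and any witness $b$ for this $i$ is as required.
\end{proof}

We can now replace quantifiers over the cut by quantifiers over the standard system.

\begin{theorem}[Translation]
\label{thm:translation}
For every $\LL$--formula $\varphi(v_0,\dots,v_{n-1})$ there is a formula $\varphi^*(R)$ of second-order arithmetic,
which depends only on $\varphi$ and $n$, such that for all $\bar a\in M^n$
\[M_{T,e}\models\varphi(\bar a)\iff(\omega,\XX)\models\varphi^*(\tp(\bar a)).\]
\end{theorem}
\begin{proof}
We use induction on $\varphi$. For atomic $\varphi$ we let $\varphi^*(R)$ be ``$\varphi\in R$'', and the translation
commutes with the Boolean connectives. After renaming bound variables, the remaining case is $\varphi=(\exists v_n)\,\eta(v_0,\dots,v_n)$.
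Let $\varphi^*(R)$ state that there are a set $R'$ and a number $j$ such that
\begin{enumerate}
\item[(a)] $R'$ is a set of short formulas with free variables among $v_0,\dots,v_n$, and for every such formula $\psi$ it contains $\psi$ or $\neg\psi$,
\item[(b)] the formula $(\exists v_n<c_j)\bigwedge R_0$ belongs to $R$ for every non-empty finite $R_0\In R'$,
\item[(c)] $\eta^*(R')$ holds.
\end{enumerate}

Suppose that $M_{T,e}\models\eta(\bar a,b)$. Since the branch is cofinal, we have $b<\nu_j$ for some $j$.
The set $R':=\tp(\bar a,b)$ belongs to $\XX$ by Lemma~\ref{lem:realization}(1). It satisfies (a) and (b) for $R=\tp(\bar a)$,
and it satisfies (c) by the induction hypothesis.

Conversely, let $R'\in\XX$ and $j$ satisfy (a)--(c) for $R=\tp(\bar a)$.
By (b) and Lemma~\ref{lem:realization}(2) there is a $b\in M$ with $R'\In\tp(\bar a,b)$, and (a) implies $R'=\tp(\bar a,b)$.
By (c) and the induction hypothesis we obtain $M_{T,e}\models\eta(\bar a,b)$.
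\end{proof}

The right-hand side in Theorem~\ref{thm:translation} refers to the cut only through the type.
Hence it can be evaluated before the cut has been constructed, provided that the type is already known.
This is what we exploit next.

\section{The Conservation Theorem}

We first construct the models.

\begin{theorem}[Models of the pigeonhole hierarchy]
\label{thm:model}
Let $N$ be a countable, nonstandard and rich model of $\mathsf{I}\Sigma_1$. Then every admissible tree in $N$
starts a complete refinement sequence whose cut $M$ satisfies
\[(M,\Cod(M))\models\WKL+\RT+\ASub+\neg\IS{2}.\]
\end{theorem}
\begin{proof}
We build a complete sequence into which we insert, for every $N$--finite set $e$ and every $\LL$--formula $\varphi(v_0)$
without constants, one application of the following operation.

Let $T$ be the current tree, with root $\rho$ and depth $K$.
Since $\rho$ is nonstandard, there is a nonstandard $d$ with $2^d\leq\rho$.
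We color the pairs $x<z$ of leaves by
\[c(x,z):=\{\psi<d:\Sat_{T,e}(\psi,x,z)\}.\]
This uses at most $2^d$ colors, so Lemma~\ref{lem:levels} yields a pruning $T'$ of $T$ and a function $\chi$. The set
\[B:=\{j\in\omega:(\omega,\XX)\models\varphi^*(\chi(j)\cap\omega)\}\]
is definable in $(N,\omega)$ from the parameter $\chi$, because quantifiers over $\XX$ are quantifiers over codes.
As $N$ is rich, there is an $N$--finite $J\In[0,K)$ such that $J\cap\omega$ is infinite and equal to $B$ or to $\omega\setminus B$.
We pass from $T$ to $T'$ and then to $T'[J]$.

Let $M$ be the cut of the resulting sequence. By Proposition~\ref{prop:complete} only $\ASub$ remains to be verified.
Finitely many set parameters and number parameters can be joined into one set $e\cap M$, from which all of them are definable.
Hence every arithmetical formula with parameters and one free variable is equivalent in our model to an $\LL$--formula $\varphi(v_0)$
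without constants, where $A$ is interpreted by a suitable set $e\cap M$.
We consider the operation for $e$ and $\varphi$ and use the notation from above.
The trees $T$ and $T'$ have the same branch $(\nu_j)_{j\in\omega}$, and we compute types in $M_{T,e}$.

Let $x\in M$ be a leaf of $T'$ with exit level $j$. We claim that $\tp(x)=\chi(j)\cap\omega$.
Given $\psi\in\omega$, choose a standard $i>j$ such that all constants of $\psi$ are among $c_0,\dots,c_i$,
and choose a leaf $z$ of $T'_{\nu_i}$. Then $x<z$ and the meet of $x$ and $z$ is $\nu_j$. By (\ref{eq:limit}) we obtain
\[\psi\in\tp(x)\iff\psi\in c(x,z)\iff\psi\in\chi(j),\]
which proves the claim. Theorem~\ref{thm:translation} now shows that $\varphi(x)$ holds if and only if $j\in B$.

Let $H\in\Cod(M)$ be the set of leaves of $T'[J]$ that belong to $M$. It is infinite by Lemma~\ref{lem:branch}(2).
The exit node of any $x\in H$ is an inner node of $T'[J]$, and it is also the exit node of $x$ in $T'$ by Lemma~\ref{lem:branch}(3).
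So the exit level of $x$ in $T'$ belongs to $J\cap\omega$.
Consequently, $\varphi$ holds for all elements of $H$ if $J\cap\omega=B$, and for none of them otherwise.
\end{proof}

The answer to the question of Le Hou\'erou, Levy Patey and Mimouni follows at once,
since Lemma~\ref{lem:rich} provides a rich model and Lemma~\ref{lem:existence}, with a trivially true $\theta$, provides an admissible tree.

\begin{corollary}[Induction]
\label{cor:induction}
$\WKL+\RT+\ASub$ does not prove $\IS{2}$. In particular, $\RCA+\Sub{n}$ does not prove $\IS{2}$ for any $n$.
\end{corollary}

A suitable choice of the initial tree yields our main result.

\begin{theorem}[Conservation]
\label{thm:conservation}
The theory $\WKL+\RT+\ASub$ is
\begin{enumerate}
\item $\forall\Pi^0_4$--conservative over $\RCA+\BS{2}$,
\item $\forall\Pi^0_3$--conservative over $\RCA$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\sigma$ be a $\forall\Pi^0_4$--sentence that is not provable in $\RCA+\BS{2}$. We write its negation as
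\[(\exists Z)(\exists a)(\forall x)(\exists y)(\forall z)\;\theta(x,y,z,a,Z)\]
with a $\Delta^0_0$--formula $\theta$. By Lemma~\ref{lem:rich} there is a countable model $(N,\ZZ)$ of $\RCA+\BS{2}+\neg\sigma$
such that $N$ is nonstandard and rich. We fix witnesses $Z$ and $a$ as parameters of $\theta$.
Then $\BS{2}$ yields (\ref{eq:collection}), so by Lemma~\ref{lem:existence} there is an admissible $\theta$--apart tree $T$ with root above $a$.
Let $M$ be the cut that Theorem~\ref{thm:model} provides for $T$, and let $(\nu_j)_{j\in\omega}$ be the branch of $T$.

We have $a\in M$, and $Z\cap M\in\Cod(M)$, since bounded parts of $Z$ are $N$--finite.
Let $x\in M$ and choose $j$ with $x<\nu_j$. By apartness there is a $y<\nu_{j+1}$ such that $\theta(x,y,z,a,Z)$ holds for all
$z\leq\max T_{\nu_{j+1}}$, and hence for all $z\in M$.
Since $\Delta^0_0$--formulas are absolute between $(N,Z)$ and $(M,Z\cap M)$, the model $(M,\Cod(M))$ satisfies $\neg\sigma$.
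Thus $\sigma$ is not provable in $\WKL+\RT+\ASub$.

(2) If $\sigma$ is a $\forall\Pi^0_3$--sentence that is not provable in $\RCA$, then we can write $\neg\sigma$ in the same form
with a formula $\theta$ that does not contain $z$. In this case (\ref{eq:collection}) follows from $\BS{1}$, which is provable in $\RCA$.
So the same argument applies to a rich countable model of $\RCA+\neg\sigma$.
\end{proof}

The theory $\RCA$ is $\Pi^0_2$--conservative over primitive recursive arithmetic (see Section~IX.3 in \cite{Sim09}).
This gives the next corollary.

\begin{corollary}[Finitistic reducibility]
$\WKL+\RT+\ASub$ is $\Pi^0_2$--conservative over primitive recursive arithmetic.
\end{corollary}

The Ginsburg--Sands Theorem for $T_1$--spaces states that every infinite $T_1$--space has an infinite subspace
that carries the discrete or the cofinite topology. Its version for countable second-countable spaces is equivalent over $\RCA$ to
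$\COH+\Sub{2}$, where $\COH$ is the cohesive principle (see \cite{BDD24,LLM24}). Since $\COH$ follows from $\RT$, we obtain the following.

\begin{corollary}[Ginsburg--Sands Theorem]
Over $\RCA$, the Ginsburg--Sands Theorem for countable second-countable $T_1$--spaces does not imply $\IS{2}$,
and it is $\forall\Pi^0_3$--conservative.
\end{corollary}

\section{A Separation Result}

The richness of the ground model was used only once, in order to find the set $J$ in the proof of Theorem~\ref{thm:model}.
In this section we show that some hypothesis of this kind is unavoidable, and that this can be expressed by a $\forall\Pi^0_5$--sentence.
We use a theorem of Downey, Hirschfeldt, Lempp and Solomon \cite{DHLS01}.

\begin{fact}[No low solutions]
\label{fact:low}
There is a $\Delta^0_2$--set $C\In\omega$ such that neither $C$ nor its complement has an infinite low subset.
\end{fact}

We fix a primitive recursive $\beta:\omega^2\to\{0,1\}$ such that $j\mapsto\lim_v\beta(j,v)$ is the characteristic function of $C$.
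For a sequence $\ell:\IN\to\IN$ we write $j\in I_\ell$ for the $\Sigma^0_2$--formula $(\exists x)(\forall y\geq x)\;\ell(y)\geq j$.
Let $\tau$ be the following sentence.
\begin{quote}
For every bounded sequence $\ell$ such that $I_\ell$ has no greatest element, there are a finite set $s$ and an $i<2$ such that
$s\cap I_\ell$ is cofinal in $I_\ell$ and for each $j\in s\cap I_\ell$ the equation $\beta(j,v)=i$ holds for cofinally many $v\in I_\ell$.
\end{quote}
For a given bound on $\ell$, the hypothesis and the conditions on $s$ and $i$ are $\Pi^0_3$.
Hence $\tau$ is a $\forall\Pi^0_5$--sentence.

\begin{theorem}[Optimality]
\label{thm:separation}
The sentence $\tau$ is provable in $\RCA+\Sub{3}$, but not in $\WKL+\RT$.
In particular, $\RCA+\Sub{3}$ is not $\forall\Pi^0_5$--conservative over $\RCA+\BS{2}$.
\end{theorem}
\begin{proof}
We first argue in $\RCA+\Sub{3}$, where $\BS{2}$ is available by Fact~\ref{fact:bounding}.
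Let $\ell$ be bounded and suppose that $I:=I_\ell$ has no greatest element.
By $\Sigma^0_1$--induction, $\lambda(x):=\min\{\ell(y):y\geq x\}$ exists for every $x$.
The function $\lambda$ is non-decreasing, its graph is $\Sigma^0_2$, and its values form a cofinal subset of $I$. The formula
\[\varphi(x):\iff(\exists j)(\lambda(x)=j\wedge(\exists u\in I)(\forall v\in I)(v>u\to\beta(j,v)=1))\]
is $\Sigma^0_3$. Let $H$ be an infinite set on which $\varphi$ has a constant truth value, and let $i:=1$ if this value is ``true'' and $i:=0$ otherwise.
In both cases, for every $x\in H$ we have $\beta(\lambda(x),v)=i$ for cofinally many $v\in I$.
Moreover, $\lambda[H]$ is cofinal in $I$. It remains to find a finite set $s$ with $s\cap I=\lambda[H]$.

For $x\leq y$ let $\lambda_y(x):=\min\{\ell(x),\dots,\ell(y)\}$ and let
\[s_y:=\{\lambda_y(x):x\in H,\;x\leq y\}.\]
The codes of these sets form a bounded sequence, which has a cluster point $s$.
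Let $j\in I$. Since $j+1\in I$, we have $\lambda(y)>j$ for all sufficiently large $y$. Consider such a $y$.
For $x>y$ we have $\lambda(x)>j$. For $x\leq y$ we have $\lambda(x)=\min\{\lambda_y(x),\lambda(y+1)\}$, so $\lambda(x)=j$ if and only if $\lambda_y(x)=j$.
Hence $j\in s_y$ if and only if $j\in\lambda[H]$. As this holds for all sufficiently large $y$, we obtain $s\cap I=\lambda[H]$. This proves $\tau$.

By the Low Basis Theorem \cite{JS72} and the effective Completeness Theorem, there is a countable nonstandard model $N$
of Peano arithmetic with a low elementary diagram. All sets in its standard system are computable from this diagram and hence low.
Together with its computable sets, $N$ is a model of $\RCA$, so it contains an admissible tree by Lemma~\ref{lem:existence}.
Proposition~\ref{prop:complete} yields a model $(M,\Cod(M))$ of $\WKL+\RT$ with a bounded sequence $\ell$ such that $I_\ell=\omega$.
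If $\tau$ held in this model, then $s\cap\omega$ would be an infinite low set on which $\lim_v\beta(j,v)$ has the constant value $i$.
This contradicts Fact~\ref{fact:low}.
\end{proof}

\section{Conclusions}

We close by placing the results and the methods in the context of three neighboring areas.

\subsection{Weihrauch Complexity}

In \cite{BGM12} the pigeonhole principles for two colors and for an arbitrary finite number of colors appear as
$\BWT_2$ and $\BWT_\IN$, and the first is shown to be strictly weaker than the second.
In arithmetic the jump widens this difference considerably.
The pigeonhole principle for $\Sigma^0_n$--definable colorings with arbitrarily many colors
implies $\BS{n+1}$ (see \cite{MY26}). By Corollary~\ref{cor:induction}, all jumps of the principle for two colors together do not even reach $\IS{2}$.

\subsection{Reverse Mathematics}

Without $\ASub$, the conservation results in Theorem~\ref{thm:conservation} are those of \cite{PY18,LPY24},
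and Corollary~\ref{cor:induction} goes back to \cite{CSY17}. What is new is that they hold for the whole pigeonhole hierarchy.
By Theorem~\ref{thm:separation} this cannot be obtained by showing that the hierarchy is $\Pi^1_1$--conservative over $\WKL+\RT$.
Our separation uses $\Sub{3}$, and we have not determined whether $\Sub{2}$ is $\forall\Pi^0_5$--conservative over $\RCA+\BS{2}$.
We also do not address the further question from \cite{LLM24} of whether $\Sub{n}$ is $\Pi^1_1$--conservative
over $\RCA$ with $\Delta^0_n$--induction.

\subsection{Models of Arithmetic}

The construction of cuts from large finite sets is the indicator method of Kirby and Paris \cite{KP77}.
Models in which $\omega$ is a $\Sigma^0_2$--cut and definable subsets of $\omega$ are coded were used for
Ramsey's Theorem by Chong, Slaman and Yang \cite{CSY14,CSY17}.
The analysis of formulas by types over a cofinal sequence is related to the back-and-forth arguments for models of
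bounding without induction by Kossak \cite{Kos90} and by Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama \cite{FKWY21}.
Our contribution on the side of methods is to fix these types in advance, level by level, by a Ramsey theorem that preserves all levels.
This reduces every arithmetical instance of the pigeonhole principle to a single instance on the standard numbers.

\begin{thebibliography}{FKWY21}

\bibitem[BDD+24]{BDD24}
H.~Benham, A.~DeLapo, D.~Dzhafarov, R.~Solomon and J.~D. Villano.
The Ginsburg--Sands theorem and computability theory. arXiv:2402.05990, 2024.

\bibitem[BGM12]{BGM12}
V.~Brattka, G.~Gherardi and A.~Marcone.
The Bolzano-Weierstrass Theorem is the jump of Weak K\H{o}nig's Lemma.
{\em Ann. Pure Appl. Logic}, 163:623--655, 2012.

\bibitem[CJS01]{CJS01}
P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman.
On the strength of Ramsey's theorem for pairs. {\em J. Symbolic Logic}, 66:1--55, 2001.

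\bibitem[CLY10]{CLY10}
C.~T. Chong, S.~Lempp and Y.~Yang.
On the role of the collection principle for $\Sigma^0_2$-formulas in second-order reverse mathematics.
{\em Proc. Amer. Math. Soc.}, 138:1093--1100, 2010.

\bibitem[CM90]{CM90}
C.~T. Chong and K.~J. Mourad.
The degree of a $\Sigma_n$ cut. {\em Ann. Pure Appl. Logic}, 48:227--235, 1990.

\bibitem[CSY14]{CSY14}
C.~T. Chong, T.~A. Slaman and Y.~Yang.
The metamathematics of stable Ramsey's theorem for pairs. {\em J. Amer. Math. Soc.}, 27:863--892, 2014.

\bibitem[CSY17]{CSY17}
C.~T. Chong, T.~A. Slaman and Y.~Yang.
The inductive strength of Ramsey's theorem for pairs. {\em Adv. Math.}, 308:121--141, 2017.

\bibitem[DHLS01]{DHLS01}
R.~Downey, D.~R. Hirschfeldt, S.~Lempp and R.~Solomon.
A $\Delta^0_2$ set with no infinite low subset in either it or its complement.
{\em J. Symbolic Logic}, 66:1371--1381, 2001.

\bibitem[FKWY21]{FKWY21}
M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong and K.~Yokoyama.
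An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876, 2021.

\bibitem[Hir87]{Hir87}
J.~L. Hirst.
{\em Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem[JS72]{JS72}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories. {\em Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem[Kos90]{Kos90}
R.~Kossak.
On extensions of models of strong fragments of arithmetic. {\em Proc. Amer. Math. Soc.}, 108:223--232, 1990.

\bibitem[KP77]{KP77}
L.~A.~S. Kirby and J.~B. Paris.
Initial segments of models of Peano's axioms.
In {\em Set Theory and Hierarchy Theory V}, Lecture Notes in Math. 619, pages 211--226. Springer, 1977.

\bibitem[KS81]{KS81}
J.~Ketonen and R.~Solovay.
Rapidly growing Ramsey functions. {\em Ann. of Math.}, 113:267--314, 1981.

\bibitem[KY20]{KY20}
L.~A. Ko{\l}odziejczyk and K.~Yokoyama.
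Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs. {\em Selecta Math.}, 26, 2020.

\bibitem[LLM24]{LLM24}
Q.~Le Hou\'erou, L.~Levy Patey and A.~Mimouni.
The reverse mathematics of the pigeonhole hierarchy. arXiv:2407.01236, 2024.

\bibitem[LPY24]{LPY24}
Q.~Le Hou\'erou, L.~Patey and K.~Yokoyama.
$\Pi^0_4$ conservation of Ramsey's theorem for pairs. arXiv:2404.18974, 2024.

\bibitem[MY26]{MY26}
Y.~Miyata and K.~Yokoyama.
Thin set theorem for arbitrarily many colors implies bounding. arXiv:2608.25339, 2026.

\bibitem[PY18]{PY18}
L.~Patey and K.~Yokoyama.
The proof-theoretic strength of Ramsey's theorem for pairs and two colors. {\em Adv. Math.}, 330:1034--1070, 2018.

\bibitem[Sim09]{Sim09}
S.~G. Simpson.
{\em Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
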